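\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\boxprod}{\mathbin{\Box}}
\newcommand{\lex}{\mathbin{\bullet}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\gm}{gm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{\MakeUppercase{Grid Minors in Products: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Morin, Wood and Worley proved that if $G_1$ and $G_2$ are connected
graphs on $n$ vertices, then their Cartesian product has a $k\times k$ grid
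minor with $k\in\Omega(\sqrt n)$. We give a short proof of this theorem, in
which every branch set is written down by the same rule, whatever the shape of
the factors. A small refinement gives $k\ge\floor{\sqrt{2n}}-4$, which is best
possible up to an additive constant.
\end{abstract}

\section{Introduction}\label{Intro}

Grid minors are the standard witnesses of large treewidth. The
\defn{$k\times k$ grid} $\boxplus_k$ has vertex set $\{1,\dots,k\}^2$, with two
vertices adjacent when they are at Euclidean distance $1$. We write $\gm(G)$ for
the largest $k$ such that a graph $G$ has a $\boxplus_k$ minor. Robertson and
Seymour~\cite{RS86} proved that sufficiently large treewidth forces
$\gm(G)\ge k$. Up to polylogarithmic factors, treewidth $k^9$ suffices by a
theorem of Chuzhoy and Tan~\cite{CT21}, and a recent preprint of
Hajiaghayi~\cite{Haj26} announces exponent $6$. On the other hand, Robertson,
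Seymour and Thomas~\cite{RST94} showed that treewidth $\Omega(k^2\log k)$ is
sometimes needed.

This paper concerns graph products, which have been prominent in structural
graph theory since the product structure theorem for planar
graphs~\cite{DJMMUW20}.\footnote{Clique minors of products are studied
in~\cite{Wood11}, and the treewidth of products in~\cite{Wood13,Kaul26}.}
Each of the following products of $G_1$ and $G_2$ has vertex set
$V(G_1)\times V(G_2)$.
\begin{itemize}
\item In the \defn{Cartesian product} $G_1\boxprod G_2$, two vertices are
adjacent when they are equal in one coordinate and adjacent in the other.
\item The \defn{strong product} $G_1\boxtimes G_2$ also joins vertices that are
adjacent in both coordinates.
\item The \defn{lexicographic product} $G_1\lex G_2$ also joins all vertices
that are adjacent in the first coordinate.
\end{itemize}
Each product is a subgraph of the next. So a lower bound on $\gm$ for the first,
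or an upper bound for the last, applies to all three.

Dujmovi\'c, Morin, Wood and Worley~\cite{DMWW25} proved that
$\gm(G_1\boxprod G_2)\in\Omega(\sqrt n)$ for all connected graphs $G_1$ and
$G_2$ with at least $n$ vertices, and that this order of magnitude is tight for
all three products. Their proof of the lower bound, which also appears
in~\cite{Worley25}, is the only one we know of. It counts the vertices of each
height in spanning trees of the factors, and uses these counts to choose a scale
$p$. Small $p$ is handled by a clique minor. Otherwise it extracts a subdivided
star from one factor and a family of vertical paths from the other, builds many
$p\times p$ grids, and joins them by systems of disjoint paths whose routing
depends on the relative position of the vertical paths.

\subsection{Our Results}

We give a direct proof of the theorem of~\cite{DMWW25}, and then find the best
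constant in it. Let $G_1$ and $G_2$ be connected graphs with at least $n$
vertices each.
\begin{enumerate}
\item We show that $\gm(G_1\boxprod G_2)\ge\floor{\sqrt{4n/3}}-2$
(Theorem~\ref{main}). The proof splits each factor into two parts, splits the
grid into four parts according to $x+y \bmod 4$, and gives a formula for the
branch sets. It has no choice of scale, no routing, and no cases depending on
the factors.
\item With a more careful split of the factors, the same formula gives
$\gm(G_1\boxprod G_2)\ge\floor{\sqrt{2n}}-4$ (Theorem~\ref{sharp}). This is
within $5$ of the upper bound $\floor{\sqrt{2n}}+1$ proved in~\cite{DMWW25} for
a star and an $n$-vertex tree.
\end{enumerate}

Several ingredients are borrowed. Wrapping the levels of a graph cyclically
around a few tracks is an idea from graph drawing, due to Felsner, Liotta and
Wismath~\cite{FLW03} and developed in~\cite{DPW04,BDDEW19}. For products in
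which one factor is a star, \cite[Section~5]{DMWW25} already assigns the two
colour classes of a bipartite graph to the two factors, and in other
constructions groups the diagonals of the grid by residue. When both factors are
paths, our model is a contact system of horizontal and vertical segments, a
familiar way to represent bipartite planar graphs~\cite{FOP95}. What is new here
is the rule that turns four cyclically arranged tracks into a minor of the
product of \emph{any} two large connected graphs.

Section~\ref{Prelim} fixes terminology, and Section~\ref{Lower} contains the
whole proof of the $\Omega(\sqrt n)$ bound. Section~\ref{Upper} recalls why the
bound is tight, Section~\ref{Constant} obtains the best constant, and
Section~\ref{Open} lists two questions.

\section{Preliminaries}\label{Prelim}

Graphs are finite and simple. A set of vertices is \defn{connected} if it
induces a connected subgraph. A graph $H$ is a \defn{minor} of $G$ if there are
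non-empty \defn{branch sets} $B_v\subseteq V(G)$, one for each $v\in V(H)$, such
that
\begin{enumerate}
\item[(i)] the branch sets are pairwise disjoint,
\item[(ii)] each branch set is connected in $G$, and
\item[(iii)] some edge of $G$ joins $B_u$ and $B_v$ whenever $uv\in E(H)$.
\end{enumerate}
Such a family is a \defn{model} of $H$ in $G$. A \defn{prefix} of a sequence is
an initial segment, possibly empty. We often treat a sequence as the set of its
terms.

\section{The Lower Bound}\label{Lower}

\subsection{Connected Graphs Contain Large Forks}

An \defn{$m$-fork} in a graph consists of a \defn{root} $r$ and two
\defn{prongs} $(a_1,\dots,a_m)$ and $(b_1,\dots,b_m)$, where these $2m+1$
vertices are distinct and
\begin{equation}\label{fork}
\{r,a_1,\dots,a_s,b_1,\dots,b_t\}\text{ is connected}
\end{equation}
for all $s,t\in\{0,\dots,m\}$. The prongs need not be paths. Forks come from the
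standard $\frac13$--$\frac23$ splitting of a tree.

\begin{lem}\label{forks}
For each integer $m\ge1$, every connected graph with at least $3m$ vertices
contains an $m$-fork.
\end{lem}

\begin{proof}
Take a rooted spanning tree $T$, and let $r$ be a deepest vertex with at least
$m$ proper descendants. The subtree rooted at each child of $r$ has at most $m$
vertices. Collect these subtrees one at a time until the set $A$ of collected
vertices has size at least $m$. Then $|A|\le 2m-1$, so
$B:=V(T)\setminus(A\cup\{r\})$ also has size at least $m$. Both $A\cup\{r\}$ and
$B\cup\{r\}$ induce subtrees of $T$. Sort each of $A$ and $B$ by distance from
$r$ in $T$, and take the first $m$ vertices of each as the prongs. Every vertex
of a prong is adjacent to $r$ or to an earlier vertex of that prong, which
gives~\eqref{fork}.
\end{proof}

\subsection{The Grid on Four Tracks}

Fix $k\ge1$. For $d\in\mathbb Z$, let
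$D_d:=\{(x,y)\in V(\boxplus_k):x+y=d\}$ be the $d$th \defn{diagonal}. For each
residue $c$ modulo $4$, define two sequences of vertices.
\begin{itemize}
\item The \defn{track} $W_c$ runs through the diagonals $D_d$ with
$d\equiv c\pmod 4$.
\item The \defn{list} $L_c$ runs through the \defn{strips} $D_d\cup D_{d+1}$
with $d\equiv c\pmod 4$.
\end{itemize}
In both cases $d$ increases, and each diagonal or strip is sorted by increasing
$x-y$. There are no ties: within a strip, the parity of $x-y$ determines $x+y$.
Subscripts of tracks and lists are read modulo $4$. Figure~\ref{example} gives
an example.

\begin{obs}\label{tracks}
The four tracks partition $V(\boxplus_k)$, and:
\begin{enumerate}
\item[(a)] each track has at most $k\ceil{k/4}$ vertices;
\item[(b)] $L_c$ is an interleaving of $W_c$ and $W_{c+1}$ that keeps the order
of each;
\item[(c)] for each edge of $\boxplus_k$ there is a $c$ such that one end is in
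$W_c$, the other is in $W_{c+1}$, and the two ends are consecutive in $L_c$.
\end{enumerate}
\end{obs}

\begin{proof}
A track contains every fourth vertex of each row, which gives (a). Part (b) is
immediate from the definitions. For (c), the ends of an edge lie in $D_d$ and
$D_{d+1}$ for some $d$, and their values of $x-y$ differ by $1$.
\end{proof}

Call the vertices of $W_0\cup W_2$ \defn{even} and those of $W_1\cup W_3$
\defn{odd}. An even vertex and an odd vertex occur together in exactly one list.
For each vertex $v$, define
\[
P(v):=\{u : u\text{ and }v\text{ have opposite parity, and $u$ precedes $v$ in
their common list}\}.
\]
For vertices $u$ and $v$ of opposite parity, exactly one of $u\in P(v)$ and
$v\in P(u)$ holds. By (b), if $v\in W_c$ then $P(v)$ is the union of a prefix of
$W_{c-1}$ and a prefix of $W_{c+1}$.

\subsection{The Product of Two Forks}

We lay the even tracks along a fork in $G_1$ and the odd tracks along a fork in
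$G_2$. The vertex $(u,v)$ of the product then goes to whichever of $u$ and $v$
comes later in their common list.

\begin{thm}\label{main}
Let $k\ge 1$ be an integer, and let $G_1$ and $G_2$ be connected graphs, each
with at least $n$ vertices. If $n\ge 3k\ceil{k/4}$, then $\boxplus_k$ is a minor
of $G_1\boxprod G_2$. In particular, for every $n\ge1$,
\[
\gm(G_1\boxprod G_2)\ge\floor[\big]{\sqrt{4n/3}}-2\in\Omega(\sqrt n).
\]
\end{thm}

\begin{proof}
Let $m:=k\ceil{k/4}$. By Lemma~\ref{forks}, each $G_i$ contains an $m$-fork, say
with root $r_i$. Using Observation~\ref{tracks}(a), identify $W_0$ and $W_2$
with prefixes of the two prongs in $G_1$, and identify $W_1$ and $W_3$ with
prefixes of the two prongs in $G_2$. (This only names vertices. Edges of the
grid play no part in it.) For $v\in V(\boxplus_k)$, let
\[
B_v:=
\begin{cases}
\{v\}\times\bigl(\{r_2\}\cup P(v)\bigr)&\text{if $v$ is even,}\\[2pt]
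\bigl(\{r_1\}\cup P(v)\bigr)\times\{v\}&\text{if $v$ is odd.}
\end{cases}
\]
We check that these sets form a model.

(i) The branch sets of two even vertices differ in the first coordinate, and
those of two odd vertices differ in the second. If $u$ is even and $v$ is odd,
then $B_u$ and $B_v$ can only share $(u,v)$. That would require both $v\in P(u)$
and $u\in P(v)$, which is impossible.

(ii) By symmetry, suppose that $v$ is even. Since $P(v)$ is a union of prefixes
of the two prongs in $G_2$, the set $\{r_2\}\cup P(v)$ is connected in $G_2$
by~\eqref{fork}. Hence $B_v$ is connected.

(iii) Let $uv$ be an edge of $\boxplus_k$. By Observation~\ref{tracks}(c), we
may assume that $v$ immediately follows $u$ in their common list, and by
symmetry that $u$ is even and $v$ is odd. Then $v$ is the first vertex of its
track that is not in $P(u)$. So $P(u)\cup\{v\}$ is again a union of prefixes of
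the two prongs, and $\{r_2\}\cup P(u)\cup\{v\}$ is connected in $G_2$
by~\eqref{fork}. Thus $v$ has a neighbour $w\in\{r_2\}\cup P(u)$ in $G_2$. Now
$(u,w)\in B_u$ is adjacent to $(u,v)$, which lies in $B_v$ because $u\in P(v)$.

For the last statement, put $k:=\floor{\sqrt{4n/3}}-2$. We may assume that
$k\ge1$, and then $3k\ceil{k/4}\le\frac34k(k+3)\le\frac34(k+2)^2\le n$.
\end{proof}

\begin{figure}[ht]
\centering
$\begin{array}{ll}
W_0=(13,22,31)&L_0=(13,23,22,32,31)\\
W_1=(23,32)&L_1=(11,23,33,32)\\
W_2=(11,33)&L_2=(12,11,21,33)\\
W_3=(12,21)&L_3=(13,12,22,21,31)
\end{array}$
\qquad
$\begin{array}{c|cccccc}
   &33&11&r_1&13&22&31\\ \hline
32 &32&32&32&32&32&31\\
23 &33&23&23&23&22&31\\
r_2&33&11&\cdot&13&22&31\\
12 &33&11&12&12&22&31\\
21 &33&21&21&21&21&31
\end{array}$
\caption{The construction for $k=3$, with $xy$ short for $(x,y)$. In the table,
the columns are vertices of $G_1$, the rows are vertices of $G_2$, and each
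entry names the branch set containing that vertex of the product.}
\label{example}
\end{figure}

\section{The Upper Bound}\label{Upper}

The following bounds, which show that Theorem~\ref{main} has the right order of
magnitude for all three products, are due to Dujmovi\'c et
al.~\cite[Sections~4 and~5]{DMWW25}. We give their counting arguments in
condensed form to keep this paper self-contained.

\begin{thm}[\cite{DMWW25}]\label{upper}
If $S$ is a star and $T$ is a tree with $n$ vertices, then
\[
\gm(S\lex T)<\sqrt{3n+1}+1\qquad\text{and}\qquad
\gm(S\boxprod T)\le\sqrt{2n}+1 .
\]
\end{thm}

\begin{proof}
Let $R:=\{z\}\times V(T)$, where $z$ is the centre of $S$. In either product,
deleting the $n$ vertices of $R$ leaves disjoint copies of $T$.

Consider a model of $\boxplus_k$ in $S\lex T$. Let $X$ be the set of grid
vertices whose branch sets meet $R$, so $|X|\le n$. If $X=V(\boxplus_k)$ then
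$k\le\sqrt n$. Otherwise $\boxplus_k-X$ is a non-empty minor of a forest, so it
has fewer than $k^2-|X|$ edges. Counting all edges of the grid gives
$2k(k-1)<4|X|+k^2-|X|\le k^2+3n$, and hence $(k-1)^2<3n+1$.

Now consider a model of $\boxplus_k$ in $S\boxprod T$. A vertex of $R$ has only
one neighbour in each of the remaining copies of $T$, so every cycle of
$S\boxprod T$ has at least two vertices in $R$. For each of the $(k-1)^2$ unit
squares of the grid, the union of its four branch sets contains a cycle, and
therefore two vertices of $R$. Each vertex of $R$ is counted for at most four
squares, so $2(k-1)^2\le4n$.
\end{proof}

\section{The Best Constant}\label{Constant}

Lemma~\ref{forks} may waste a third of each factor. We can avoid this because
the proof of Theorem~\ref{main} only uses~\eqref{fork} when $s$ and $t$ are
close.

\begin{lem}\label{balanced}
For each $v\in W_c$, the sizes of $P(v)\cap W_{c-1}$ and $P(v)\cap W_{c+1}$
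differ by at most $k$.
\end{lem}

\begin{proof}
Let $v=(x_0,y_0)\in D_d$. By the definition of $L_{c-1}$ and $L_c$, a vertex
$(x,y)$ of the opposite parity lies in $P(v)$ exactly when
\[
x+y\le d-3,\qquad\text{or}\qquad x+y=d\pm1\ \text{ and }\ x-y<x_0-y_0 .
\]
This condition is preserved when $x$ decreases by $2$. So, for each fixed $y$,
the set $P(v)$ contains a prefix of the vertices $(x,y)$ of the opposite parity,
taken in order of increasing $x$. These vertices alternate between $W_{c-1}$ and
$W_{c+1}$. Thus each of the $k$ values of $y$ contributes at most $1$ to the
difference.
\end{proof}

Define an \defn{$(m,\delta)$-fork} in the same way as an $m$-fork, except
that~\eqref{fork} is required only when $|s-t|\le\delta$. The next proof adapts
McNaughton's wrap-around rule for scheduling jobs on parallel
machines~\cite{McN59}.

\begin{lem}\label{weakforks}
For all integers $m,\delta\ge1$, every connected graph with at least
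$2(m+\delta)$ vertices contains an $(m,\delta)$-fork.
\end{lem}

\begin{proof}
Take a subtree $T$ with exactly $2(m+\delta)$ vertices. Root it at a
centroid\footnote{To find one, root $T$ anywhere and take a deepest vertex whose
subtree contains more than half of the vertices.} $r$, so that each component of
$T-r$ has at most $m+\delta$ vertices. Let $h:=m+2\delta-1$. We name the $h+m$
vertices of $T-r$
\[
a_1,\dots,a_h,\ b_1,\dots,b_m
\]
by giving each component a block of consecutive names from this sequence. Within
a component, name the vertices in order of distance from $r$. Use its $b$-names
first and its $a$-names afterwards, each in increasing order of subscript.

The parent of $b_j$ is then $r$ or an earlier $b$-vertex. The parent of $a_i$ is
$r$, an earlier $a$-vertex, or some $b_j$. In the last case one component
contains all of $a_i,\dots,a_h,b_1,\dots,b_j$. So $h-i+1+j\le m+\delta$, that
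is, $j\le i-\delta$. Consequently, if $|s-t|\le\delta$, then
$\{r,a_1,\dots,a_s,b_1,\dots,b_t\}$ contains the parent of each of its non-root
vertices, and so is connected. Discarding $a_{m+1},\dots,a_h$ leaves an
$(m,\delta)$-fork.
\end{proof}

\begin{thm}\label{sharp}
If $G_1$ and $G_2$ are connected graphs, each with at least $n\ge1$ vertices,
then
\[
\gm(G_1\boxprod G_2)\ge\floor[\big]{\sqrt{2n}}-4 .
\]
\end{thm}

\begin{proof}
Let $k:=\floor{\sqrt{2n}}-4$, which we may assume is positive, and let
$m:=k\ceil{k/4}$. Since
\[
2(m+k+1)\le\tfrac12(k^2+7k+4)\le\tfrac12(k+4)^2\le n,
\]
Lemma~\ref{weakforks} gives an $(m,k+1)$-fork in each factor. Using these forks,
define the sets $B_v$ as in the proof of Theorem~\ref{main}. That proof
invokes~\eqref{fork} twice: for the two prefixes that form $P(v)$ in (ii), and
for the two prefixes that form $P(u)\cup\{v\}$ in (iii). By
Lemma~\ref{balanced}, their lengths differ by at most $k$ and $k+1$,
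respectively. So both steps remain valid, and the sets $B_v$ form a model of
$\boxplus_k$.
\end{proof}

\section{Open Problems}\label{Open}

Let $g(n)$ be the minimum of $\gm(G_1\boxprod G_2)$ over all pairs of connected
$n$-vertex graphs. Theorems~\ref{upper} and~\ref{sharp} give
\[
\floor[\big]{\sqrt{2n}}-4\le g(n)\le\floor[\big]{\sqrt{2n}}+1 .
\]
What is the exact value of $g(n)$?

For the strong and lexicographic products, the same two theorems place the
corresponding minimum between $\sqrt{2n}-O(1)$ and $\sqrt{3n}+O(1)$. What is the
right constant in each case? The case of the strong product of a star and a tree
was raised in~\cite{DMWW25}.

\end{document}
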